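\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pol}{Pol}
\newcommand{\pf}{\noindent\emph{Proof:} }
\newcommand{\qd}{\hfill$\blacksquare$}

\begin{document}
\title{\LARGE Massive MIMO with Over-the-Air Echoes: Unbounded Capacity in Infinite Networks without Backhaul or Spatial Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, the pilot contamination limit of massive MIMO is removed in a network with infinitely many cells, i.i.d.\ Rayleigh fading, a fixed coherence block and no backhaul. Multi-cell MMSE processing saturates in this setting as the number $M$ of antennas grows, and each known remedy gives up one of the four assumptions. The main idea is to let users and base stations send linear functions of their received signals back over the air. Specifically, let $K$, $S$ and $\kappa$ denote the number of scheduled users per cell, the block length and the pathloss exponent. If $\kappa\ge4$ is even and the shadowing depends only on the user, then every user achieves a spectral efficiency (SE) of at least $c\log\log M$ in the uplink and the downlink. This holds for all user positions, all $K$ and all $S\ge2$, and nothing but $M$ grows. For any $\kappa>2$, the SE is unbounded if the number $N$ of idle users per cell also grows, however slowly. With independent shadowing on each link, the mean SE per user is at least $(1-O(\sqrt{K/S}))(1-1/\kappa)\log_2\min(M,N)-O(1)$. No protocol exceeds $\log_2M+O(1)$, so this determines the order of the capacity when $N$ is proportional to $M$.
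\end{abstract}

\begin{IEEEkeywords}
Massive MIMO, pilot contamination, capacity scaling, feedback, infinite networks.
\end{IEEEkeywords}

\section{Introduction}
A massive multiple-input multiple-output (MIMO) base station (BS) learns its channels from uplink pilots and uses a large array to separate its users. A coherence block has room for only finitely many orthogonal pilots, so a large network must reuse them. Marzetta~\cite{Marzetta} showed that the interference from users who share a pilot then grows with the array as fast as the desired signal. Whether this \emph{pilot contamination} limits the channel itself, or only particular transceivers, has been a central question of the field ever since.

Li, Bj\"ornson, Larsson, Zhou and Wang~\cite{Li} derived the multi-cell minimum mean square error (M-MMSE) detector, which is the best linear detector given all pilot observations, together with its dual precoder. With independent and identically distributed (i.i.d.) Rayleigh fading, however, the channel estimates of pilot-sharing users are parallel. The signal-to-interference-plus-noise ratio in~\cite[Thm.~3]{Li} therefore stays below a ratio of large-scale fading terms, for any number $M$ of antennas.

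Four ways past this limit are known. Bj\"ornson, Hoydis and Sanguinetti~\cite{BHS} proved that M-MMSE gives an unbounded spectral efficiency (SE) in a finite network whose channel covariance matrices are asymptotically linearly independent. This condition excludes i.i.d.\ fading. Large-scale fading precoding and decoding~\cite{AML} work with i.i.d.\ fading, but the BSs must share data over a backhaul. Blind methods~\cite{Mueller} remove the contamination completely only if the coherence block grows. Finally, the contaminating signals can be decoded~\cite{Motlagh,MotlaghDL}. Decoding all $L$ users on a pilot gives each of them about $\frac1L\log_2M$, which vanishes in a large network. To our knowledge, no published scheme gives an unbounded SE when infinitely many cells have i.i.d.\ Rayleigh fading, a fixed block length and no backhaul.

In this paper, such schemes are constructed. They use the fact that a time division duplex (TDD) network is a two-way channel, in which a node may echo what it has received. The first scheme needs only the scheduled users. For even pathloss exponents, which include the classical two-ray value $\kappa=4$, it uses $J$ echoes to reduce the interference to $J^{-J/4}$. Since this decay is faster than exponential, the SE grows with $J$ even after all echoes have been paid for. The second scheme uses idle users as relays and works for every $\kappa>2$. With per-link shadowing it attains the optimal order $\log M$. Both schemes are linear and use maximum ratio (MR) processing at the arrays.

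Several ingredients have precedents. Feedback is known to help in the two-user interference channel~\cite{SuhTse}. Linear echoes over a reciprocal channel were used for interference alignment in small networks in~\cite{Geng}, and to replace the backhaul exchange of channel information in~\cite{Atzeni}. Our second scheme performs the matrix inversion of~\cite{AML} over the air. Its weights adapt the matched filtering of large relay networks~\cite{Dana,Morgenshtern}, with shadowing in place of small-scale fading. The first scheme uses complex multipole expansions, as in~\cite{Greengard}, and the residue identity behind the classical inverse of a Cauchy matrix. Its new element is that each echo raises the multipole order of all transmitters at once, at a constant cost in time.

Section~\ref{sec:model} gives the model and outlines the schemes. Section~\ref{sec:results} states the results and their limitations, and Section~\ref{sec:concl} concludes. The proofs are in the appendices.

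\textit{Notations}: Positions are complex numbers and $\br w=1+|w|$. The residue and the principal part of a meromorphic function $f$ at $a$ are $\Res_af$ and $\Pol_af$. For a random variable $X$, we write $\|X\|_{\rm rms}=(\E|X|^2)^{1/2}$. The positive constants $C,c$ may change from line to line. They depend on the fixed model parameters, but never on $M$, $N$, the cell or the user positions.

\section{System Model and Transceiver Design}\label{sec:model}
\subsection{Network Model}
There is an $M$-antenna BS at every point $b$ of the hexagonal lattice $\Lambda=\mathbb Z+e^{\ii\pi/3}\mathbb Z$. Its cell is the Voronoi hexagon of $b$ with a disc of radius $r_0\in(0,\frac12)$ around $b$ removed. Each cell contains $K$ \emph{scheduled} users, who exchange independent messages with its BS, and $N\ge0$ \emph{idle} users, who have no messages. All users are static and have one antenna. The channel between BS $b$ and user $u$, located at $z_u$, is
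\begin{equation}
{\bf h}_{bu}\sim\mathcal{CN}({\bf 0},d_{bu}{\bf I}_M),\qquad d_{bu}=g_{bu}|z_u-b|^{-\kappa},
\end{equation}
where $\kappa>2$ and $0<g_-\le g_{bu}\le g_+<\infty$. The channels are constant over a block of $S\ge2$ symbols and independent across links and blocks. Two shadowing models are considered.
\begin{itemize}
\item \emph{Per-user shadowing}, as in~\cite[Sec.~V]{Li}: $g_{bu}=g_u$, with arbitrary values $g_u$. The scheduled users have arbitrary positions. The idle users are placed independently and uniformly in their cells.
\item \emph{Per-link shadowing}, as in~\cite{Marzetta}: all positions are arbitrary. The $g_{bu}$ of the idle users are i.i.d.\ with positive variance. Those of the scheduled users are arbitrary.
\end{itemize}
The positions and shadowing values are fixed over time and known to all nodes.

Each block consists of uplink symbols followed by downlink symbols, according to a predetermined schedule that is common to all cells. The received signals are
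\begin{equation}
{\bf y}_b=\sum_u{\bf h}_{bu}x_u+{\bf n}_b,\qquad y_u=\sum_b{\bf h}_{bu}^T{\bf x}_b+n_u,
\end{equation}
with independent $\mathcal{CN}(0,1)$ noise entries. In every symbol, $\E|x_u|^2\le1$ and $\E\|{\bf x}_b\|^2\le1$. Other power levels can be absorbed into $g_{bu}$. A node transmits a function of its own messages and its own past received signals. No node is told the small-scale fading, and there are no BS-to-BS or user-to-user links.

A family of SEs is \emph{achievable} if all scheduled users can operate at them simultaneously and the error probability of each tends to zero. Every pilot and every echo counts towards the time used. Random codebooks are allowed, and the power is averaged over them. The power constraints must hold for every realization of the positions and the shadowing.

\subsection{The Scalar Network Created by MR Processing}
Let a block begin with $B$ pilot symbols, in which each participating user sends one of $B$ orthogonal sequences with unit-modulus entries. The following standard calculation describes the data symbols.

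\begin{Lemma}\label{lem:mr}
Let $\mathcal U$ be the set of users on one pilot, with at most $m$ of them in each cell. Suppose that all data values are independent of the channels and noise of the current block and have second moments at most one.
\begin{enumerate}
\item In an uplink symbol, each BS $b$ can compute $\sum_{u\in\mathcal U}d_{bu}x_u+\nu_b$, where
\[
\E|\nu_b|^2\le\frac{Cm}{M}\Big(1+\sum_{\text{all }u}d_{bu}\E|x_u|^2\Big).
\]
\item In a downlink symbol, each BS can send one value per pilot. If $x_b$ are the values for the pilot of $\mathcal U$, then each $u\in\mathcal U$ can compute $\sum_bd_{bu}x_b+\nu_u$, where $\E|\nu_u|^2\le Cm/M$.
\end{enumerate}
The errors at different receivers are uncorrelated.
\end{Lemma}
\pf See Appendix~\ref{app:lemmas}.\qd

The arrays thus create an almost noiseless scalar network with gains $d_{bu}$. Pilot contamination is the interference in this network.

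\subsection{Two Echo Schemes}
The schemes are outlined here and defined fully in Appendices~\ref{app:even} and~\ref{app:idle}.

\emph{Multipole echoes.} For even $\kappa\ge4$, the gain $|v-x|^{-\kappa}$ from $x$ to $v$ becomes $(v-x)^{-1}$ or $(v-x)^{-2}$ after multiplication by a polynomial in $v-x$ and its conjugate. A bounded number of transmissions can approximate this multiplication. Suppose that the transmitters know the values $\Phi(x)$ of a meromorphic function with a pole at a source $u$. Let $W$ have simple poles at the transmitters. The residue theorem gives
\begin{equation}\label{eq:idea}
\sum_x\frac{\Phi(x)\Res_xW}{(v-x)^2}=\big(\Pol_u(W\Phi)\big)'(v)-(W\Phi)'(v).
\end{equation}
The first term on the right has a pole at $u$ of one order higher than $\Phi$, and the second can be cancelled using the other kernel. The same $W$ serves all sources. After $J$ echoes, each source appears to radiate a multipole of order $J$ of its own choice. It chooses one that vanishes at the nearest unintended receivers and decays quickly beyond them.

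\emph{Echoes by idle users.} A set of BSs sends its contaminated observations to a group of idle users. User $u$ multiplies what it receives by a weight $w_u$ and sends it back. This creates the gain $\sum_uw_ud_{bu}d_{b'u}$ from BS $b'$ to BS $b$. With many idle users, the weights can be chosen so that these gains approximate the inverse of the contamination matrix.

\section{Asymptotic Analysis}\label{sec:results}
\subsection{A Fixed Number of Users}
The first result concerns the limit of~\cite{Marzetta}, in which only $M$ grows.

\begin{Theorem}\label{th:even}
Let $\kappa\ge4$ be an even integer, and consider per-user shadowing with any $K\ge1$, any $S\ge2$ and $N=0$. There are $c>0$ and $M_0$ such that, for all $M\ge M_0$, all user positions and all shadowing values, every user simultaneously achieves
\begin{equation}
R_u\ge c\log_2\log_2M
\end{equation}
in both the uplink and the downlink.
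\end{Theorem}
\pf See Appendix~\ref{app:even}.\qd

The scheme uses a single pilot in the whole network. With one pilot, the M-MMSE detector of~\cite{Li} is parallel to the MR detector. The gain therefore comes entirely from the echoes.

\subsection{A Growing Number of Idle Users}
The next two results cover every pathloss exponent. The SEs now depend on the random shadowing or positions of the idle users, and expectations are taken over these. Both $K$ and $S$ remain fixed.

\begin{Theorem}\label{th:link}
Consider per-link shadowing with any $\kappa>2$, $K\ge1$ and $S\ge2$. There is a factor $\eta>0$ such that, for all $M,N\ge1$ and in either direction, the scheduled users simultaneously achieve SEs with
\begin{equation}\label{eq:link}
\E\{R_u\}\ge\eta\Big(1-\frac1\kappa\Big)\log_2\min(M,N)-C\qquad\text{for every }u.
\end{equation}
Moreover, $\eta\ge1-C_0\sqrt{K/S}$, where $C_0$ depends only on $\kappa$ and $g_+/g_-$.
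\end{Theorem}

\begin{Theorem}\label{th:user}
Consider per-user shadowing with any $\kappa>2$, $K\ge1$ and $S\ge2$. In either direction, the scheduled users simultaneously achieve SEs with $\inf_u\E\{R_u\}\to\infty$ as $\min(M,N)\to\infty$.
\end{Theorem}
\noindent\emph{Proof of Theorems~\ref{th:link} and~\ref{th:user}:} See Appendix~\ref{app:idle}.\qd

\begin{Theorem}\label{th:conv}
In both models, for every $N$ and every protocol, each achievable uplink or downlink SE satisfies $R_u\le\log_2M+C$.
\end{Theorem}
\pf See Appendix~\ref{app:conv}.\qd

Suppose that the user population grows in proportion to $M$, as in the large-system limit of~\cite{Li}. With per-link shadowing, the mean capacity per scheduled user is then $\Theta(\log M)$. As $S/K$ grows, the pre-log factor in~(\ref{eq:link}) approaches $1-1/\kappa$. For $\kappa=3.7$, this is about $73\%$ of the interference-free value.

\subsection{Limitations}
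These are capacity results and not practical designs. They need precise knowledge of the large-scale fading, and $M_0$ in Theorem~\ref{th:even} is very large. The shadowing is bounded, so a log-normal law must be truncated. We do not prove that echoes are necessary, or that the growth $\log\log M$ and the factor $1-1/\kappa$ are optimal. With a fixed number of users, we leave open both per-link shadowing and exponents that are not even integers. There is no conflict with the saturation result of~\cite{Lozano}, in which the power grows and the arrays are fixed.

\section{Conclusions}\label{sec:concl}
The SE of a massive MIMO network with infinitely many cells can grow without bound even when the fading is i.i.d., the coherence block is fixed and the BSs have no backhaul. Parallel channel estimates prevent any one linear detector from separating users who share a pilot. But the interference between these users is governed by known, deterministic gains, and a TDD network can cancel it by echoing signals. For even pathloss exponents and per-user shadowing, the scheduled users can do this alone. A growing population of idle users can do it for any exponent, and with per-link shadowing it attains the optimal logarithmic growth.

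\appendices
\section{Useful Lemmas}\label{app:lemmas}
\noindent\emph{Proof of Lemma~\ref{lem:mr}:} Correlation with the pilot gives BS $b$ the vector ${\bf p}_b=\sum_{u\in\mathcal U}{\bf h}_{bu}+\text{noise}$. Its entries have variance $\omega_b=1/B+\sum_{u\in\mathcal U}d_{bu}$, and $\omega=\sup_b\omega_b\le Cm$ since $\kappa>2$. Jointly circularly symmetric Gaussian scalars satisfy
\begin{equation}\label{eq:wick}
\operatorname{Cov}(\bar\alpha\beta_1,\bar\alpha\beta_2)=\E|\alpha|^2\,\E\{\beta_1\bar\beta_2\}.
\end{equation}
Condition on the data values. In the uplink, the BS computes ${\bf p}_b^H{\bf y}_b/M$. This has the stated mean, and by~(\ref{eq:wick}) its variance is $\omega_b(1+\sum_ud_{bu}|x_u|^2)/M$. Different BSs are conditionally independent.

In the downlink, the BS sends the sum over all pilots of $\bar{\bf p}_bx_b/\sqrt{BM\omega}$, which meets its power constraint. User $u$ multiplies its signal by $\sqrt{B\omega/M}$. The result has the stated conditional mean, and by~(\ref{eq:wick}) its mean square error (MSE) is at most $(B\omega/M)(1+\sum_bd_{bu})$. The channels of different users are independent, so~(\ref{eq:wick}) also shows that their errors are uncorrelated.\qd

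\begin{Lemma}\label{lem:rate}
Suppose that a protocol occupies whole blocks with $\tau$ symbols in total and meets the power constraints. Suppose that it takes $\ell$ independent $\mathcal{CN}(0,1)$ symbols from each source $u$, and that the destination estimates each of them with MSE at most $\epsilon_u$. Then the SEs $\frac\ell\tau\max\{0,\log_2(1/\epsilon_u)\}$ are achievable.
\end{Lemma}
\pf Repeat the protocol with independent i.i.d.\ Gaussian codebooks. Each source--destination pair sees a memoryless channel. Its mutual information is at least $\ell\log_2(\pi e)-\ell\log_2(\pi e\epsilon_u)$.\qd

\section{Proof of Theorem~\ref{th:even}}\label{app:even}
\subsection{Scheduling}
Let $J\ge6$ be an even integer, chosen at the end, and put $n=11J$ and $\theta=M^{-1/(4\kappa)}$. We assume $1\le\ln(1/\theta)\le e^J$. The letter $A$ denotes a bound of the form $\exp(J^C)$, where $C$ may change from line to line. In particular, a product of polynomially many (in $J$) such bounds is again such a bound.

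Fix a direction, an index $k\le K$ and one of the four cosets of $2\Lambda$ in $\Lambda$. The \emph{nodes} are the BSs in this coset and the $k$th users of their cells. We identify them with their positions and call this set $\Nn$. Distinct nodes are at least $r_0$ apart, and every point of the plane is within $2/\sqrt3$ of a node. All other transmitters are silent.

Cut each horizontal row of the coset into \emph{strips} of $n$ consecutive cells. Nodes in one strip are less than $2n$ apart. Select $J$ cells in each strip. In a selected cell, one node is a \emph{source} $u$, with a symbol $s_u\sim\mathcal{CN}(0,1)$, and the other is its \emph{destination} $\delta_u$. The two types of node, BS and user, will be called the source type and the destination type. Eleven selections cover a strip, so $88K$ such sessions serve all users in both directions. It suffices to analyze one session.

\subsection{Complex Kernels}
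Define $\psi(w)=\big(\sin(\theta\operatorname{Re}w)+\ii\sin(\theta\operatorname{Im}w)\big)/\theta$, which is a bounded substitute for $w$. For $p\in\{1,2\}$, let
\begin{equation}
k_p(w)=\frac{\psi(w)^{\kappa/2-p}\,\overline{\psi(w)}^{\,\kappa/2}}{|w|^\kappa}=\frac{\chi_p(w)}{w^p},\qquad\chi_p(0)=1.
\end{equation}
Both exponents in the numerator are nonnegative integers. At $w=v-x$, the numerator is thus a sum of at most $4^\kappa$ terms, each a unit-modulus function of $v$ times a unit-modulus function of $x$ times a coefficient of modulus at most $\theta^{-\kappa}$.

Suppose that nodes $x$ of one type hold values $\sigma_x$ with $\|\sigma_x\|_{\rm rms}\le A$. Use one block for each term, with one pilot symbol and one data symbol. The transmitters scale down to meet the power constraint, the receivers undo this scaling, and the users divide out their factors $g_u$. By Lemma~\ref{lem:mr}, after at most $4^\kappa$ blocks every node $v$ of the other type knows
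\begin{equation}\label{eq:send}
\sum_x\sigma_xk_p(v-x)+\nu_v,\qquad\|\nu_v\|_{\rm rms}\le A\theta^{-\kappa}M^{-1/2}=A\theta^\kappa.
\end{equation}

The following bounds hold for $w\ne0$:
\begin{equation}\label{eq:chi}
\begin{aligned}
|\chi_p(w)|&\le C\br{\theta w}^{-2},&|\chi_p(w)-1|&\le C\min(\theta|w|,1)^2,\\
|\nabla\chi_p(w)|&\le C\theta^2|w|\br{\theta w}^{-3},\qquad&|\nabla^2\chi_p(w)|&\le C\theta^2\br{\theta w}^{-2}.
\end{aligned}
\end{equation}
By scaling, it suffices to check them for $\theta=1$. Then $\psi(w)-w$ is smooth and vanishes to third order at zero. Hence $f=\psi(w)/w$ satisfies $f-1=O(|w|^2)$, $\nabla f=O(|w|)$ and $\nabla^2f=O(1)$ for $|w|\le1$. For $|w|\ge1$, $f$ and its first two derivatives are $O(1/|w|)$. Finally, $\chi_p$ is a product of $\kappa-p\ge2$ factors $f$ or $\bar f$.

\subsection{Weight Functions}
All sets of nodes below have the same number of elements in every strip. This number, counted with multiplicity, is denoted by $\#$. A \emph{weight function on $X$} is a meromorphic function that has only simple poles, all in $X$, and is bounded by $A$ at distance at least $r_0/2$ from $X$. By Cauchy's estimates, its residues and its first $J+3$ Taylor coefficients at any node outside $X$ are bounded by $A$.

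\begin{Lemma}\label{lem:interp}
Let $X,Y\subset\Nn$ be disjoint, let each point of $Y$ have multiplicity one or two, and suppose $\#X\ge\#Y+5$.
\begin{enumerate}
\item There is a weight function on $X$ that vanishes on $Y$ with these multiplicities and has modulus at least $1/A$ at all nodes outside $X\cup Y$.
\item Prescribe a value at each point of $Y$, and also a derivative at each double point, all bounded by $A$. There is a weight function on $X$ with these data.
\end{enumerate}
\end{Lemma}
\pf 1) Choose $X'\subset X$ with $\#X'=\#Y+3$. Consider one strip $Q$, with the origin moved to one of its BSs, and put
\[
W_Q(z)=q(z)\frac{\prod_{y\in Y\cap Q}(z-y)}{\prod_{x\in X'\cap Q}(z-x)},\qquad q(z)=z^3+a_2z^2+a_1z+a_0.
\]
Choose $a_2$ and $a_1$ so that the zeros and the poles of $W_Q$ have the same sum and the same sum of squares. Newton's identities give $|a_2|\le Cn^2$ and $|a_1|\le Cn^4$.

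We next choose $|a_0|\le C$ such that $|q|\ge1$ on all of $\Nn$. Let $q_0=q-a_0$ and $\lambda\ge1$. A node with $|q_0|\le2\lambda$ lies within $(2\lambda)^{1/3}$ of a root of $q_0$, so there are at most $C\lambda^{2/3}$ such nodes. Each of them excludes a unit disc of values $a_0$, and no other node excludes a value with $|a_0|\le\lambda$. For a large constant $\lambda$, these discs have total area less than $\pi\lambda^2$, so a suitable $a_0$ exists.

All zeros and poles of $W_Q$ now lie within $\rho=Cn^2$ of the origin. They are equal in number and their first two power sums agree. Hence
\[
|\log W_Q(z)|\le Cn\rho^3|z|^{-3}\qquad\text{for }|z|\ge2\rho.
\]
Return to common coordinates and let $W=\prod_QW_Q$. At any point, the strips with origin at distance at least $2\rho$ contribute at most $Cn\rho^2$ to the logarithm in total, so the product converges. There are at most $C\rho^2$ other strips, and each has a factor bounded by $A$ at distance at least $r_0/2$ from $X'$. Thus $W$ is a weight function on $X'$. At a node outside $X'$, every nonvanishing linear factor of these nearby strips has modulus in $[r_0,C\rho]$, and every cubic has modulus at least one. The first nonzero Taylor coefficient of $W$ at that node therefore has modulus at least $1/A$.

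2) At each $y\in Y$, choose a principal part, of order at most the multiplicity of $y$, whose product with $W$ has the prescribed data. Its coefficients are bounded by $A$, by the lower bound just proved. Let $H_Q$ be the sum of these principal parts over $Y\cap Q$, plus simple poles at two points of $(X\setminus X')\cap Q$. Choose the two residues so that $H_Q=O(z^{-3})$ at infinity. They are bounded by $A$, because the two points are at least $r_0$ apart. In the coordinates of the strip, $|H_Q(z)|\le A\br z^{-3}$ at distance at least $r_0/2$ from its poles.

The function $W\sum_QH_Q$ has the prescribed data, and its only singularities are simple poles in $X$. It is bounded by $A$ at distance at least $r_0/2$ from $X\cup Y$. The maximum principle extends this bound to the discs around $Y$.\qd

\subsection{The Protocol}
A \emph{field of order $\mu$} assigns to each source $u$ a function
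\[
\Phi_u(z)=\sum_{j=2}^{\mu}c_{uj}(z-u)^{-j},\qquad|c_{uj}|\le A.
\]
There is no simple pole, and the orders below are at most $J+2$. The \emph{value} of the field at a node $x$ that is not a source is $\sum_us_u\Phi_u(x)$. Its rms size is at most $A$. The basic field is $\Gamma_u(z)=(z-u)^{-2}$.

\subsubsection{The target field}
Let $\mathcal D_u$ consist of the $J/2$ destinations other than $\delta_u$ that are nearest to $u$. They lie within $2n$ of $u$, so
\begin{equation}
\Phi^{(J)}_u(z)=\Big(\frac{\delta_u-u}{z-u}\Big)^J\prod_{\delta\in\mathcal D_u}\frac{z-\delta}{\delta_u-\delta}
\end{equation}
is a field. It equals one at $\delta_u$ and zero on $\mathcal D_u$. Any other destination $v$ satisfies $|v-\delta|\le2|v-u|$ for all $\delta\in\mathcal D_u$. It also satisfies $|v-u|\ge c\sqrt J$, because the nodes are separated. Therefore $|\Phi^{(J)}_u(v)|\le(C/|v-u|)^{J/2}$. For every destination $v$, this gives
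\begin{equation}\label{eq:leak}
\sum_{u:\,\delta_u\ne v}|\Phi^{(J)}_u(v)|^2\le(C/\sqrt J)^{J-3}.
\end{equation}

\subsubsection{One echo}
Let $X,X^*$ be sets of nodes of one type and $V$ a set of the other type, none containing a source. The nodes in $X$ hold estimates $\hat\Phi(x)$ of the values of a field $\Phi$. Those in $X^*$ hold estimates $\hat\Gamma(x)$ of the values of $\Gamma$. Let $W_2,W_1$ be weight functions on $X$, and $W_0$ one on $X^*$, such that
\begin{equation}\label{eq:null}
W_2(v)=0,\qquad W_1(v)=W_2'(v),\qquad W_0(v)=0\qquad(v\in V).
\end{equation}
With two uses of~(\ref{eq:send}), each $v\in V$ computes
\begin{equation}\label{eq:echo}
\hat\Psi(v)=\sum_{p=1}^2\sum_{x\in X}\hat\Phi(x)(\Res_xW_p)k_p(v-x)+\sum_{x\in X^*}\hat\Gamma(x)(\Res_xW_0)k_1(v-x)+\nu_v.
\end{equation}
Lemma~\ref{lem:error} will show that this estimates the value of
\begin{equation}\label{eq:next}
\Psi_u=\big(\Pol_u(W_2\Phi_u)\big)'-\Pol_u(W_1\Phi_u+W_0\Gamma_u),
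\end{equation}
provided that $\Psi$ is a field.

\subsubsection{Design of the echoes}
Choose sets $X_0,\dots,X_J$ that contain no source, with $\#X_t=J+5(J-t)$. They have the destination type for even $t$ and the source type for odd $t$, and $X_J$ is the set of destinations. Also choose one set $X^*$ of each type, containing no source, with $\#X^*=8J$. This is possible because each strip has at least $10J$ nodes of each type that are not sources.

Echo $t$ goes from $X=X_{t-1}$, and the set $X^*$ of the same type, to $V=X_t$. We design the echoes backwards. Suppose that the desired output $\Psi=\Phi^{(t)}$ has order $t+2$. Lemma~\ref{lem:interp} gives $W_2$ and $W_1$ that satisfy~(\ref{eq:null}), with $|W_2(u)|\ge1/A$ at every source. The linear map
\[
\mathcal L_uf=\big(\Pol_u(W_2f)\big)'-\Pol_u(W_1f)
\]
sends $(z-u)^{-j}$ to $-jW_2(u)(z-u)^{-j-1}$ plus poles of lower order. Solving a triangular system therefore gives $\Phi_u^{(t-1)}$, with terms of orders $2,\dots,t+1$, such that
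\[
\Phi^{(t)}_u-\mathcal L_u\Phi^{(t-1)}_u=\alpha_u(z-u)^{-2}+\beta_u(z-u)^{-1}.
\]
Choose $W_0$ to vanish on $X_t$, with $W_0(u)=-\alpha_u$ and $W_0'(u)=-\beta_u$ at all sources. Lemma~\ref{lem:interp} applies because $\#X_t+2J+5\le8J$. Then~(\ref{eq:next}) holds with $\Phi=\Phi^{(t-1)}$.

The functions $W_2,W_1$ do not depend on the fields. Hence each backward step multiplies the coefficient bound by at most the same factor $\exp(J^C)$, and $W_0$ is linear in its data. After $J$ steps, all fields and weight functions still obey one common bound $A$.

\subsubsection{Initialization}
The field $\Phi^{(0)}$ has order two, so $\Phi_u^{(0)}=c_u\Gamma_u$. The sources send first $s_u$ and then $c_us_u$ through $k_2$. This gives all nodes of the destination type estimates of $\Gamma$ and $\Phi^{(0)}$. One preliminary echo from all these nodes then delivers $\Gamma$ to the set $X^*$ of the source type. It uses $W_2=W_1=0$, $W_0(u)=-1$ and $W_0'(u)=0$. Lemma~\ref{lem:interp} applies because $8J+2J+5\le11J$. Echoes $1,\dots,J$ follow. The whole session occupies at most $CJ$ blocks.

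\subsection{Error Analysis}
The sum $\sum_x|k_1(v-x)|$ can be of order $1/\theta$, so a bound on the size of the errors alone would be lost in the next echo. We also control how fast they vary in space. For random errors $E(x)$ on a set of nodes, define
\[
\|E\|_\theta=\sup_x\|E(x)\|_{\rm rms}+\frac1\theta\sup_{|x-x'|\le5n}\|E(x)-E(x')\|_{\rm rms}.
\]
The \emph{variation} of a function of $v$ means its change between two receiving nodes at distance at most $5n$.

\begin{Lemma}\label{lem:error}
If the errors of $\hat\Phi$ and $\hat\Gamma$ in one of the echoes have norm $\|\cdot\|_\theta$ at most $\epsilon\le1$, then the error of $\hat\Psi$ has norm at most $A(\epsilon+\theta^{1/2})$. The errors of the two initial transmissions have norm at most $A\theta^{1/2}$.
\end{Lemma}
\pf Partition the plane into the Voronoi polygons of $\Nn$. They have bounded diameters and boundedly many neighbors. Their edges are at distance at least $r_0/2$ from $\Nn$, and neighboring nodes are less than $3$ apart. Let $e_{aa'}$ be the common edge of the polygons of $a$ and $a'$, oriented as part of the boundary of the first.

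\emph{A summation identity.} Let $\Omega_1,\Omega_2$ be meromorphic and bounded on the edges. Assume that their only singularities are simple poles at transmitters and possibly a pole at one source $u$. Assume also that $\Omega_2'(v)=\Omega_1(v)$ for $v\in V$. Let $F$ be a function on $\Nn$, possibly random, with bounded rms size.

Apply the residue theorem to $\Omega_p(z)(v-z)^{-p}$ on the polygon of $a$, multiply by $F(a)\chi_p(v-a)$, and sum over $a$ and $p$. The sums converge absolutely by~(\ref{eq:chi}). The residues at $z=v$ add up to $\Omega_2'(v)-\Omega_1(v)=0$. We obtain
\begin{multline}\label{eq:sbp}
\sum_{p}\sum_xF(x)(\Res_x\Omega_p)k_p(v-x)
=F(u)\big[\chi_2(v-u)(\Pol_u\Omega_2)'(v)-\chi_1(v-u)(\Pol_u\Omega_1)(v)\big]\\
+\sum_p\sum_{\{a,a'\}}\frac{B_{p,a,a'}(v)}{2\pi\ii}\int_{e_{aa'}}\frac{\Omega_p(z)}{(v-z)^p}\,dz,
\end{multline}
where $x$ runs over the transmitters and
\[
B_{p,a,a'}(v)=F(a)\chi_p(v-a)-F(a')\chi_p(v-a').
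\]
Write $r=\br{v-a}$. For $z\in e_{aa'}$, the factor $(v-z)^{-p}$ is at most $C/r$ and has variation at most $A/r^2$.

\emph{Inherited errors.} Let $F$ be the error of $\hat\Phi$. Extend it to $\Nn$ by giving each other node the value at some node of $X$ in its strip. Neighbors then take their values from points at most $4n+3\le5n$ apart, so $\|F(a)-F(a')\|_{\rm rms}\le\theta\epsilon$. By~(\ref{eq:chi}), $B_{p,a,a'}$ has rms size at most $C\epsilon\theta\br{\theta r}^{-2}$ and variation at most $A\epsilon\theta^2\br{\theta r}^{-2}$.

Use~(\ref{eq:sbp}) with $\Omega_p=W_p$, which has no pole at a source. The contribution of $F$ to~(\ref{eq:echo}) has size at most
\[
A\epsilon\sum_a\theta r^{-1}\br{\theta r}^{-2}\le A\epsilon,
\]
and variation at most
\[
A\epsilon\theta\sum_a(r^{-2}+\theta r^{-1})\br{\theta r}^{-2}\le A\epsilon\theta\ln(1/\theta)\le A\epsilon\theta.
\]
Its norm is thus at most $A\epsilon$. The error of $\hat\Gamma$ is handled in the same way, with $\Omega_2=0$ and $\Omega_1=W_0$.

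\emph{Kernel errors.} With exact inputs, the coefficient of $s_u$ in~(\ref{eq:echo}) is the left side of~(\ref{eq:sbp}) with
\[
F=1,\qquad\Omega_2=W_2\Phi_u,\qquad\Omega_1=W_1\Phi_u+W_0\Gamma_u.
\]
The condition $\Omega_2'(v)=\Omega_1(v)$ follows from~(\ref{eq:null}). Put $\gamma(w)=\min(\theta\br w^{-1},\br w^{-2})$.

Neither $(\Pol_u\Omega_2)'$ nor $\Pol_u\Omega_1=(\Pol_u\Omega_2)'-\Psi_u$ has a term of order one. Both are therefore at most $A\br{v-u}^{-2}$, with variation at most $A\br{v-u}^{-3}$. By~(\ref{eq:chi}), the bracket in~(\ref{eq:sbp}) differs from $\Psi_u(v)$ by at most $A\gamma(v-u)$, and this difference has variation at most $A\theta\gamma(v-u)$.

On $e_{aa'}$ we have $|\Omega_p|\le A\br{a-u}^{-2}$. Since $F=1$, the factor $B_{p,a,a'}$ is at most $C\theta^2r\br{\theta r}^{-3}$ and has variation at most $A\theta^2\br{\theta r}^{-2}$. Altogether, the coefficient of $s_u$ differs from $\Psi_u(v)$ by at most
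\begin{equation}\label{eq:conv}
A\sum_{a\in\Nn}\br{a-u}^{-2}\gamma(v-a),
\end{equation}
and the difference has variation at most $\theta$ times a bound of the same form.

Moving each node to the BS of its cell changes~(\ref{eq:conv}) by a bounded factor and turns it into a lattice convolution. On a planar lattice, $\|\br\cdot^{-2}\|_{4/3}\le C$ and $\|\gamma\|_{4/3}\le C\theta^{1/2}$. By Young's inequality, the $\ell^2$ norm of~(\ref{eq:conv}) over $u$ is at most $A\theta^{1/2}$. The $s_u$ are independent, so the kernel error has norm at most $A\theta^{1/2}$.

\emph{Remaining terms.} By~(\ref{eq:send}), the noise has norm at most $A\theta^{\kappa-1}$. In an initial transmission, the error in the coefficient of $s_u$ is $(\chi_2(v-u)-1)\Gamma_u(v)$, times a factor of size at most $A$. This is bounded exactly like the error of the bracket above.\qd

\subsection{The Achievable SE}
By induction with Lemma~\ref{lem:error}, there is a constant $C_1\ge1$ such that all errors in the session have norm at most $\exp(J^{C_1})\theta^{1/2}$, provided that this number is at most one. Let $J$ be the largest even integer not exceeding $(\ln M)^{1/(C_1+2)}$. For large $M$, the assumptions on $J$ and $\theta$ hold, and $\exp(J^{C_1})\theta^{1/2}\le J^{-J}$. By~(\ref{eq:leak}), every destination then estimates its symbol with MSE at most
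\[
2(C/\sqrt J)^{J-3}+2J^{-2J}\le J^{-J/4}.
\]
The $88K$ sessions occupy at most $CJ$ symbols. Lemma~\ref{lem:rate} gives
\[
R_u\ge\frac{(J/4)\log_2J}{CJ}\ge c\log_2\log_2M,
\]
which completes the proof.\qd

\section{Proof of Theorems~\ref{th:link} and~\ref{th:user}}\label{app:idle}
In this appendix, MSEs and powers are conditioned on the positions and the shadowing, and $\E$ is the expectation over these. We may assume that $\min(M,N)$ is large. Put $\varphi(w)=\br w^{-\kappa}$.

\subsection{The Matrix to Be Inverted}
Fix an integer $\Delta\ge4$, and let $\beta=\Delta^2$ be the pilot reuse factor. A \emph{class} consists of a coset $\Cc$ of $\Delta\Lambda$ and an index $k\le K$. Let $u_b$ be the $k$th scheduled user in cell $b\in\Cc$. The BSs in the disjoint coset $\Cc+1$ serve as intermediate nodes. Define
\[
{\bf D}=(d_{b+1,u_{b'}})_{b,b'\in\Cc}.
\]
Its diagonal entries are at least $g_-2^{-\kappa}$. Its other entries are at most $g_+(|b-b'|/2)^{-\kappa}$.

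The norm $\sup_{b,b'}|X_{bb'}|\br{(b-b')/\Delta}^\kappa$ is submultiplicative up to a constant that depends only on $\kappa$, because $\varphi*\varphi\le C\varphi$ on $\Lambda$. After each row of $\bf D$ is divided by its diagonal entry, the off-diagonal part has norm $O(\Delta^{-\kappa}g_+/g_-)$. Fix $\Delta$, depending only on $\kappa$ and $g_+/g_-$, so that the Neumann series converges. Then ${\bf T}={\bf D}^{-1}$ exists, and
\begin{equation}\label{eq:T}
|T_{bb'}|+D_{bb'}\le C\varphi(b-b').
\end{equation}

\subsection{The Echo}
The scheduled users of a class share one pilot. An \emph{echo group} for the class consists of $m\le M$ idle users in each cell of $\Cc$, who share another pilot. Each of them has a real weight $w_u$ that depends on $\bf T$ and on its own position and shadowing. Define
\[
G_{bb'}=\sum_{u\text{ in the group}}w_ud_{bu}d_{b'+1,u},\qquad b,b'\in\Cc.
\]

\begin{Lemma}\label{lem:echo}
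Let $1\le\mu\le m$, and suppose that in every group $|w_u|\le\mu/m$ and $\E w_u^2\le\mu/m^2$. Suppose that every row and column of $\E{\bf G}-{\bf T}$ has squared $\ell^2$ norm at most $\epsilon$. Then three hops convey one symbol for each user of a class, in either direction, with expected MSE at most $C(\epsilon+\mu/m)$. Hops that use different pilots may take place simultaneously.
\end{Lemma}
\pf The idle users are independent, so
\[
\operatorname{Var}G_{bb'}\le C\frac\mu m\sum_{a\in\Cc}\varphi(a-b)^2\varphi(a-b')^2.
\]
Every row and column of ${\bf G}-{\bf T}$ therefore has expected squared norm at most $C(\epsilon+\mu/m)$.

An idle user who receives $r_u$ sends $\lambda w_ur_u$, where $\lambda=\sqrt{m/\mu}$. Note that $\lambda|w_u|\le1$. Each hop uses a fixed scaling, which the receivers undo, that brings the second moments of the forwarded values below one. The power received per antenna at BS $b$ is then at most $CP_b$, where
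\[
P_b=1+\lambda^2\sum_{\text{all groups}}\sum_ud_{bu}w_u^2,\qquad P_b\le C\mu,\qquad\E P_b\le C.
\]
The bounds below show that such scalings exist.

\emph{Uplink.} The scheduled users send $\bf s$. By Lemma~\ref{lem:mr}, the BSs in $\Cc+1$ obtain $\bf Ds$ with uncorrelated errors of variance at most $C\mu/M$. They send these values to the echo group, whose members receive them with uncorrelated errors of variance at most $Cm/M\le C$. All forwarded values thus have bounded second moments. The group echoes, and BS $b\in\Cc$ divides by $\lambda$. It obtains $s_b$ plus four error terms:
\begin{enumerate}
\item The term $(({\bf G}-{\bf T}){\bf Ds})_b$. Its expected MSE is at most $C(\epsilon+\mu/m)$, since $\bf D$ is bounded on $\ell^2$ by~(\ref{eq:T}).
\item The errors of the first hop. Their MSE is at most $C\mu/M$ times the squared norm of row $b$ of $\bf G$.
\item The errors of the second hop. Their MSE is at most $C\sum_ud_{bu}^2w_u^2$, whose expectation is at most $C\mu/m$.
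\item The error of the third hop. Its MSE is at most $CmP_b/(M\lambda^2)=C\mu P_b/M$.
\end{enumerate}
Since $\mu\le m\le M$, the expected total MSE is at most $C(\epsilon+\mu/m)$.

\emph{Downlink.} The hops are reversed. The BSs in $\Cc$ send $\bf s$ to the group, which echoes. BS $b+1$ obtains $({\bf T}^T{\bf s})_b$ with MSE at most
\[
e_b=C\Big(\sum_{a\in\Cc}|G_{ab}-T_{ab}|^2+\sum_ud_{b+1,u}^2w_u^2+\frac{\mu P_{b+1}}M\Big),\qquad\E e_b\le C\Big(\epsilon+\frac\mu m\Big).
\]
If the known number $e_b$ exceeds one, the BS replaces its estimate by zero. Its MSE is then still at most $Ce_b$, and its second moment is bounded for every realization. These BSs now transmit to the scheduled users, which applies ${\bf D}^T$. Since ${\bf D}^T{\bf T}^T={\bf I}$, the Cauchy--Schwarz inequality and~(\ref{eq:T}) bound the MSE of user $u_a$ by $C\sum_b\varphi(a-b)e_b+C/M$.\qd

\subsection{The Overhead}
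For any $S\ge2$, we can serve one class at a time, with one group and one hop per block. Each scheduled user then sends or receives $\eta=1/(3\beta KS)$ data symbols per channel use.

Now suppose that $x=\sqrt{\beta K/S}<1/6$. Give each class $q$ disjoint echo groups, where $q+1=\lceil1/x\rceil$, and put $\ell=\lfloor S/(q+1)\rfloor-\beta K$. A block has room for $\beta K(q+1)$ pilots, a long data phase of $q\ell$ symbols in the direction of the traffic, and a short phase of $\ell$ symbols in the other direction.

Each scheduled user handles $q\ell$ symbols per block, in the long phase. Each group relays $\ell$ of them, so its reception and its transmission both fit into either phase. Consecutive hops take place in consecutive blocks, as Lemma~\ref{lem:mr} requires, and the hops are pipelined. We have
\[
\frac{q\ell}S\ge1-\frac1{q+1}-\frac{(q+1)(\beta K+1)}S\ge1-5x.
\]
Emptying the pipeline costs two blocks, so a sufficiently long frame gives $\eta\ge1-6x$. In all cases, $\eta>0$ and $\eta\ge1-6\sqrt{\beta K/S}$.

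Each cell hosts $Kq$ groups, with $q=1$ in the first schedule. We take $m=\min(M,\lfloor N/(Kq)\rfloor)\ge c\min(M,N)$. Lemmas~\ref{lem:rate} and~\ref{lem:echo} and Jensen's inequality give
\begin{equation}\label{eq:idle}
\E R_u\ge\eta\log_2\frac1{\epsilon+\mu/m}-C.
\end{equation}
It remains to choose the weights. For $\rho\ge1$, let ${\bf T}_\rho$ be $\bf T$ with the entries $|b-b'|>\rho$ set to zero. By~(\ref{eq:T}), the rows and columns of ${\bf T}-{\bf T}_\rho$ have squared norm at most $C\rho^{2-2\kappa}$.

\subsection{Weights for Per-Link Shadowing}
Let $\xi_{bu}=(g_{bu}-\E g_{bu})/\operatorname{Var}g_{bu}$. These variables are bounded and independent, with $\E\xi_{bu}=0$ and $\E\{\xi_{bu}g_{bu}\}=1$. For an idle user $u$ in cell $b\in\Cc$, set
\begin{equation}
w_u=\frac1m\,\xi_{bu}|z_u-b|^\kappa\sum_{b'\in\Cc:\,|b'-b|\le\rho}T_{bb'}\,\xi_{b'+1,u}|z_u-b'-1|^\kappa.
\end{equation}
The cosets $\Cc$ and $\Cc+1$ are disjoint. For $a,a'\in\Cc$, the expectation $\E\{\xi_{bu}\xi_{b'+1,u}g_{au}g_{a'+1,u}\}$ is therefore one if $(a,a')=(b,b')$ and zero otherwise. Hence $\E{\bf G}={\bf T}_\rho$.

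By~(\ref{eq:T}), $mw_u$ is a sum of at most $C\rho^2$ bounded and mutually orthogonal terms. Lemma~\ref{lem:echo} thus applies with $\mu=C\rho^2$ and $\epsilon=C\rho^{2-2\kappa}$. The choice $\rho=m^{1/(2\kappa)}$ gives $\mu\le m$ and $\epsilon+\mu/m\le Cm^{-(1-1/\kappa)}$. Theorem~\ref{th:link} follows from~(\ref{eq:idle}).\qd

\subsection{Weights for Per-User Shadowing}
Even integers $\kappa$ are covered by Theorem~\ref{th:even}, so assume that $\kappa$ is not one of them. Let $z$ be uniform in the cell of the origin. We claim that the arrays
\[
\Big(\E\big\{f(z)|z-a|^{-\kappa}|z-a'-1|^{-\kappa}\big\}\Big)_{a,a'\in\Delta\Lambda},\qquad f\text{ real and bounded},
\]
are dense in $\ell^1$. If they are not, the Hahn--Banach theorem gives a nonzero bounded array $t$ such that
\[
F(z)=\sum_a|z-a|^{-\kappa}F_a(z),\qquad F_a(z)=\sum_{a'}t_{aa'}|z-a'-1|^{-\kappa},
\]
vanishes on the cell. These series converge uniformly when the two real coordinates of $z$ range over a small complex neighborhood of any nonsingular point. Thus $F$ is real analytic on the connected set $\mathbb C\setminus\Lambda$, and it vanishes there.

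Near a point $a\in\Delta\Lambda$, it follows that $F_a(z)=|z-a|^\kappa H(z)$, where both $F_a$ and $H$ are real analytic at $a$. Suppose that $F_a$ is not identically zero. The lowest-order Taylor terms then give $P_1(w)=|w|^\kappa P_2(w)$ for nonzero homogeneous polynomials $P_1,P_2$. Hence $\kappa=\deg P_1-\deg P_2$, and replacing $w$ by $-w$ shows that this difference is even. This is a contradiction, so every $F_a$ vanishes identically. Letting $z\to a'+1$ gives $t_{aa'}=0$ for all $a,a'$, which proves the claim.

Fix $\rho\ge1$ and $\delta>0$. For each $o\in\Delta\Lambda$ with $|o|\le\rho$, choose $f_o$ whose array is within $\delta$ in $\ell^1$ of the unit array at $(0,o)$. For an idle user $u$ in cell $b\in\Cc$, set
\begin{equation}
w_u=\frac1{mg_u^2}\sum_{|o|\le\rho}T_{b,b+o}f_o(z_u-b).
\end{equation}
By translation invariance and~(\ref{eq:T}), every row and column of $\E{\bf G}-{\bf T}_\rho$ has $\ell^1$ norm at most $C\delta\sum_o\varphi(o)\le C\delta$. For large $m$, Lemma~\ref{lem:echo} applies with $\epsilon=C(\rho^{2-2\kappa}+\delta^2)$ and a constant $\mu=\mu(\rho,\delta)$. In~(\ref{eq:idle}), let first $m\to\infty$, and then $\rho\to\infty$ and $\delta\to0$. This proves Theorem~\ref{th:user}.\qd

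\section{Proof of Theorem~\ref{th:conv}}\label{app:conv}
Fix the positions and the shadowing, and note that $\sum_bd_{bu}\le C$.

\emph{Uplink.} Give the decoder of user $u$ the received signals of all BSs, all channels, all codebooks, all other messages and the noise of all other users. From past BS observations it can reconstruct the current signal of every other user and subtract it. Each uplink symbol is then equivalent to a Gaussian channel with gain $\sum_b\|{\bf h}_{bu}\|^2$. The signal $x_u$ is independent of the current channels, because the uplink precedes the downlink in each block. Fano's and Jensen's inequalities give $R_u\le\log_2(1+M\sum_bd_{bu})$.

\emph{Downlink.} Consider one block. Condition on all messages and codebooks, on everything in earlier blocks, and on the signals sent and received in the uplink of this block. This determines the vectors ${\bf x}_b$. The channels ${\bf h}_{bu}$ are then independent across $b$ and Gaussian, with covariance at most $d_{bu}{\bf I}_M$. Their means $\hat{\bf h}_{bu}$ are MMSE estimates formed in noise of at least unit variance, and the expected uplink energy of the user is at most $S$. Hence $\E\|\hat{\bf h}_{bu}\|^2\le MSd_{bu}^2$. The Cauchy--Schwarz inequality gives
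\[
\E|y_u|\le\sqrt{MS}\sum_bd_{bu}+\Big(1+\sum_bd_{bu}\Big)^{1/2}\le C\sqrt M.
\]
A complex random variable with this first absolute moment has differential entropy at most $\log_2(CM)$. Given the messages, the codebooks and the past, $y_u$ has at least the entropy $\log_2(\pi e)$ of its noise. Fano's inequality gives $R_u\le\log_2M+C$.\qd

\begin{thebibliography}{99}
\bibitem{Marzetta} T.~L. Marzetta, ``Noncooperative cellular wireless with unlimited numbers of base station antennas,'' \emph{IEEE Trans. Wireless Commun.}, vol.~9, no.~11, pp.~3590--3600, 2010.
\bibitem{Li} X.~Li, E.~Bj\"ornson, E.~G. Larsson, S.~Zhou, and J.~Wang, ``Massive MIMO with multi-cell MMSE processing: Exploiting all pilots for interference suppression,'' arXiv:1505.03682, 2015.
\bibitem{BHS} E.~Bj\"ornson, J.~Hoydis, and L.~Sanguinetti, ``Massive MIMO has unlimited capacity,'' \emph{IEEE Trans. Wireless Commun.}, vol.~17, no.~1, pp.~574--590, 2018.
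\bibitem{AML} A.~Ashikhmin, T.~L. Marzetta, and L.~Li, ``Interference reduction in multi-cell massive MIMO systems I: Large-scale fading precoding and decoding,'' arXiv:1411.4182, 2014.
\bibitem{Mueller} R.~R. M\"uller, L.~Cottatellucci, and M.~Vehkaper\"a, ``Blind pilot decontamination,'' \emph{IEEE J. Sel. Topics Signal Process.}, vol.~8, no.~5, 2014.
\bibitem{Motlagh} M.~Shahrbaf Motlagh, S.~Majhi, and P.~Mitran, ``Performance of multi-cell massive MIMO systems with interference decoding,'' arXiv:1911.11103, 2019.
\bibitem{MotlaghDL} M.~Shahrbaf Motlagh, S.~Majhi, P.~Mitran, and H.~Ochiai, ``On downlink interference decoding in multi-cell massive MIMO systems,'' arXiv:2110.07107, 2021.
\bibitem{SuhTse} C.~Suh and D.~N.~C. Tse, ``Feedback capacity of the Gaussian interference channel to within 2 bits,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~5, 2011.
\bibitem{Geng} Q.~Geng, S.~Kannan, and P.~Viswanath, ``Interactive interference alignment,'' arXiv:1211.0985, 2012.
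\bibitem{Atzeni} I.~Atzeni, B.~Gouda, and A.~T\"olli, ``Distributed precoding design via over-the-air signaling for cell-free massive MIMO,'' \emph{IEEE Trans. Wireless Commun.}, vol.~20, no.~2, 2021.
\bibitem{Dana} A.~F. Dana and B.~Hassibi, ``On the power efficiency of sensory and ad hoc wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~7, 2006.
\bibitem{Morgenshtern} V.~I. Morgenshtern and H.~B\"olcskei, ``Crystallization in large wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~10, 2007.
\bibitem{Greengard} L.~Greengard and V.~Rokhlin, ``A fast algorithm for particle simulations,'' \emph{J. Comput. Phys.}, vol.~73, no.~2, pp.~325--348, 1987.
\bibitem{Lozano} A.~Lozano, R.~W. Heath, Jr., and J.~G. Andrews, ``Fundamental limits of cooperation,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~9, 2013.
\end{thebibliography}
\end{document}
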